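# CRITICAL MOMENT AND NEAR-CONTINUUM TERMS OF A DIRAC ELECTRON IN THE FINITE DIPOLE FIELD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dirac equation is studied for two point charges $\pm Z$. For $Z\alpha<\sqrt3/2$, that is for $Z\le118$, bound states are proved to exist if and only if the dipole moment exceeds its nonrelativistic critical value. The critical moment therefore has no relativistic correction. All energy terms near this moment are found with their exact exponent and pre-exponential factor, and the first relativistic correction to the factor is calculated. For extended nuclei the same law is proved for all charges outside a discrete set, including $Z>137$.

---

This paper concerns the binding of a relativistic electron by two fixed charges $\pm Z$ at a distance $R$. Put $D=2RZ\alpha$, in units $\hbar=m=c=1$. The Schrödinger equation has no bound states for $D\le D_{cr}=1.27863\ldots$ and infinitely many for $D>D_{cr}$ [1,2]. Its terms approach the continuum exponentially as $D$ decreases to $D_{cr}$ [3,4].

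For the Dirac equation the variables do not separate. Matveev, Musakhanov and Matrasulov [5] joined the large-distance solution to a product of one-center functions. Their near-continuum term, with its relativistic correction, has the form

$$1-\varepsilon\approx\frac2{R^2}\exp\Big[-\frac{\rm const}{\sqrt{D-D_0}}-\frac4{3-4\gamma}\Big],\qquad\gamma=\sqrt{1-Z^2\alpha^2},\tag1$$

where $D_0\approx1.354$ is a semiclassical value. No error estimate was given. Rigorous accumulation laws are known for Schrödinger operators with inverse-square tails [6,7], and for the two-dimensional Dirac dipole [8,9]. The tail decides whether the number of levels is finite, but not whether it is zero. General criteria for the absence of Dirac eigenvalues [10] assume small potentials. Relativity strengthens the attraction near the positive charge, so it could in principle produce levels below $D_{cr}$.

We first exclude such levels for $Z\le118$, by a weighted inequality that holds exactly at $D_{cr}$. We then use it to control the join of the inner and outer regions. This gives formulas (21)–(23), which replace (1).

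Let $\zeta=Z\alpha$. Until the final formulas we take $R/2$ as the unit of length, so that $D=4m\zeta$. The Hamiltonian is

$$H=-i\vec\alpha\cdot\nabla+m\beta+V,\qquad V=\frac\zeta{r_1}-\frac\zeta{r_2},\tag2$$

where $r_1,r_2$ are the distances from the points $z=-1$ and $z=1$ of the axis. For $\zeta<\sqrt3/2$ it is self-adjoint on the Sobolev space $H^1$, and its essential spectrum is $|\varepsilon|\ge m$ [11]. Time reversal makes all multiplicities even. The map $\psi(\mathbf x)\to\gamma_5\psi(-\mathbf x)$ changes the sign of $H$. Hence each eigenvalue of $H^2$ in $(0,m^2)$ has multiplicity divisible by four.

We use the spheroidal coordinates $\xi=(r_1+r_2)/2$, $\eta=(r_1-r_2)/2$ and write

$$X=\xi^2-1,\qquad p=1-\eta^2,\qquad S=r_1r_2=X+p,\qquad\omega=\eta/S.\tag3$$

Then $V=-2\zeta\omega$, $|\nabla\xi|^2=X/S$ and $|\nabla\eta|^2=p/S$. The cylindrical coordinates are $z=\xi\eta$ and $\rho=\sqrt{Xp}$. We also put $\omega^\pm=\max(\pm\omega,0)$ and $P=-i\vec\sigma\cdot\nabla$.

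Let $-\frac14-\nu^2$ be the lowest eigenvalue of the angular operator $\mathbf L^2-D\cos\vartheta$. The quantity $\nu^2$ increases with $D$ and vanishes at $D_{cr}$. In the Legendre basis this condition reads

$$\frac14=\cfrac{D_{cr}^2/3}{\frac94-\cfrac{4D_{cr}^2/15}{\frac{25}4-\cfrac{9D_{cr}^2/35}{\frac{49}4-\cdots}}}\,.\tag4$$

The last denominator lies between $\frac{49}4-D_{cr}$ and $\infty$, which gives $1.277<D_{cr}<1.28$.

Let $Y(\cos\vartheta)>0$ be the eigenfunction at $D_{cr}$, normalized on the sphere. Its logarithmic derivative $q(\eta)=Y'/Y$ satisfies

$$\mathcal R[q]\equiv(pq)'+pq^2+D_{cr}\eta-\tfrac14=0.\tag5$$

For any smooth $q_0$, subtraction gives $Ip\,(q-q_0)=\int_\eta^1I\,\mathcal R[q_0]\,d\eta'$, where $I=\exp\int(q+q_0)$. Take $q_0=\frac12$ and $q_0=\bar q=(16-4\eta+\eta^2)/25$. On $[0,1]$,

$$\mathcal R[\tfrac12]=\eta\,(D_{cr}-1-\eta/4)\ge0,$$

$$625\,\mathcal R[\bar q]\le-\tfrac14-\eta^6+\eta\,(-78+92\eta+20\eta^2-47\eta^3+8\eta^4)<0,$$

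because the last bracket increases to $-5$. Therefore

$$\tfrac12\le q\le\bar q\qquad(0\le\eta\le1).\tag6$$

By (5), the vector field $\mathbf G=-\nabla\ln(\xi^{-1/2}Y(\eta))=\nabla\xi/(2\xi)-q\nabla\eta$ obeys

$$\operatorname{div}\mathbf G-\mathbf G^2-D_{cr}\,\omega=\frac3{4\xi^2S}.\tag7$$

The right side of (7) is a reserve of positivity in the nonrelativistic problem. We now show that it absorbs the relativistic terms, spin–orbit coupling included. Put

$$\kappa=2.35,\qquad k=(1+\kappa\omega^+)^{-1}.$$

We shall prove that there is $\delta>0$ such that every two-component $\varphi\in H^1$ satisfies

$$\mathcal E(\varphi)\equiv\int\big(k|P\varphi|^2-D_{cr}\,\omega|\varphi|^2\big)\ \ge\ \delta\int\frac{|\varphi|^2}{\xi^2S}.\tag8$$

By density we may take $\varphi$ smooth, with compact support avoiding the centers. By axial symmetry we may take $\varphi=(fe^{il\phi},\,ge^{i(l+1)\phi})$. Time reversal exchanges $l$ and $-l-1$, so let $l\ge0$. Real and imaginary parts decouple, so let $f,g$ be real. In the meridian plane set

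$$\mathbf a=\rho^l\nabla(\rho^{-l}f),\qquad\mathbf b=\rho^{-l-1}\nabla(\rho^{l+1}g),\qquad\mathbf a\wedge\mathbf b=a_zb_\rho-a_\rho b_z.$$

Then $|P\varphi|^2=\mathbf a^2+\mathbf b^2+2\,\mathbf a\wedge\mathbf b$. The expression $\rho\,\mathbf a\wedge\mathbf b$ is a Jacobian, and $k$ is Lipschitz. An integration by parts therefore gives

$$\mathcal E=\int\big[k\mathbf a^2+k\mathbf b^2-2g\,\mathbf a\wedge\nabla k-D_{cr}\,\omega(f^2+g^2)\big].\tag9$$

Consider first the terms with $g$ alone. Let $\mathbf C=-k\nabla\ln(\rho^2/r_2^2)$. Expanding $\int k(\mathbf b+g\mathbf C/k)^2\ge0$, we get

$$\int k\mathbf b^2\ge\int\big[\operatorname{div}\mathbf C-2(l+1)C_\rho/\rho-\mathbf C^2/k\big]g^2.$$

There is no contribution from the axis, since $g=O(\rho)$. As $C_\rho\le0$, the bracket is smallest for $l=0$. Thus $\int(k\mathbf b^2-D_{cr}\omega g^2)\ge\int Wg^2$, with

$$W=\frac{2k}{r_2^2}-\nabla k\cdot\nabla\ln\frac{\rho^2}{r_2^2}-D_{cr}\,\omega.\tag{10}$$

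Next we add to (9) the vanishing integral $\int(2f\,\mathbf G\cdot\nabla f+f^2\operatorname{div}\mathbf G)$ and treat the two half-spaces separately.

For $z<0$ we have $k=1$. Integration in $\rho$ shows that $\int\mathbf a^2\ge\int(\nabla f)^2$ over this half-space. By (7), its contribution is at least $\int[3f^2/(4\xi^2S)+Wg^2]$. Here $SW=2r_1/r_2+D_{cr}|\eta|$ is bounded below by a positive constant, as (8) requires.

For $z>0$ put

$$M_0=1+\kappa\eta-\eta^2\ge1,\qquad M=S+\kappa\eta=M_0+X,$$

so that $k=S/M$. Since $G_\rho=\rho(\frac12+q\eta)/S\ge0$, we have $f\,\mathbf G\cdot\nabla f\ge f\,\mathbf G\cdot\mathbf a$. Minimizing over $\mathbf a$ and using (7), we bound the integrand below by

$$\frac{3(1-\theta_1)}{4\xi^2S}\,f^2+\frac{2\,\mathbf G\wedge\nabla k}{k}\,fg+Ng^2,\tag{11}$$

where $\theta_1=\frac43\xi^2S\kappa\omega\mathbf G^2$ and $N=W-(\nabla k)^2/k$. Define also $\theta_2=\frac43\xi^2S(\mathbf G\wedge\nabla k)^2/(k^2N)$. To compute these quantities we use

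$$\nabla k=-\kappa k^2\nabla\omega,\qquad S^2\nabla\omega=-2\xi\eta\nabla\xi+(\xi^2+\eta^2)\nabla\eta,\qquad\nabla\omega\cdot\nabla\ln\frac{\rho^2}{r_2^2}=\frac{2(1-z)}{r_2^2r_1^3}.$$

The result is

$$\begin{gathered}SN=\frac{2r_1^2}M+\frac{2\kappa r_2(1-z)}{M^2}-D_{cr}\eta-\frac{\kappa^2(4z^2+Sp)}{M^3},\\[1mm]
\theta_1=\frac{4\kappa}3\,\eta\,\frac{X(\frac14+q^2p)+q^2p}{X+p},\qquad\theta_2=\frac{4\kappa^2}{3SN}\,\frac{Xp\,J^2}{S^2M^2},\\[1mm]
J=(2\eta q-\tfrac12)S+\eta^2(2\eta q-1).\end{gathered}\tag{12}$$

The form (11) is at least $\delta(f^2+g^2)/(\xi^2S)$, and (8) follows, once we know that

$$SN\ge\mu\equiv0.8-0.4\eta,\qquad\theta_1+\theta_2\le0.99\qquad(\xi\ge1,\ 0\le\eta\le1).\tag{13}$$

For the first inequality put $\xi=1+y$ and $L_0=1.2+1.24\eta+0.732\eta^2+0.88\eta^3$. Then

$$2r_1^2-(1.28\eta+\mu)M\ge L_0+(2.4+2.24\eta)y,$$

$$r_2(1-z)\ge(1-\eta)^2-\eta y^2,\qquad4z^2+Sp=(1+\eta^2)^2+(1+3\eta^2)X.$$

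Since $M\ge(1+y)^2\ge4y$, the term $2\kappa\eta y^2M$ is smaller than $2.24\eta yM^2$. Also $M^2\ge M_0^2+2M_0X$ and $yM^2\ge M_0^2X/2$. It follows that $M^3(SN-\mu)\ge F_0+XF_1$, where

$$F_0=M_0^2L_0+2\kappa M_0(1-\eta)^2-\kappa^2(1+\eta^2)^2,$$

$$F_1=2M_0L_0+1.2M_0^2+2\kappa(1-\eta)^2-\kappa^2(1+3\eta^2).$$

Expanding and rounding the coefficients down, we find

$$F_1\ge2.77+4.36\eta-2.75\eta^2-2.92\eta^3+3.87\eta^4-1.76\eta^5>0,$$

$$\begin{aligned}F_0&\ge0.37+8.52\eta-22.35\eta^2+23.49\eta^3-8.14\eta^4+0.89\eta^5-3.41\eta^6+0.88\eta^7\\
&=0.25\eta^7+(1-\eta)\big[0.37+\eta(8.89-13.46\eta+10.03\eta^2)+1.89\eta^4+2.78\eta^5-0.63\eta^6\big].\end{aligned}$$

The inner quadratic has negative discriminant, so $F_0>0$. This proves $SN\ge\mu$.

For the second inequality, (12) and (6) give

$$\theta_1\le\tfrac{4\kappa}3\max\big(\tfrac14\eta+\eta\bar q^2p,\ \eta\bar q^2\big).$$

The polynomial $\eta\bar q^2$ is increasing and concave on $[0,1]$, and is at most $0.2704$. Hence $\frac14\eta+\eta\bar q^2p$ is concave. At $\eta=0.76$ its value is below $0.28414$ and its slope lies between $0$ and $0.00064$, so it never exceeds $0.2843$. Together with $\bar q\le0.64$ this gives

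$$\theta_1\le0.891,\qquad\theta_1\le2.07\,\eta.$$

To estimate $\theta_2$ we use $X/M^2\le1/(4M_0)$. We also use that $\mu M_0$ is concave, is at least $0.8$ on $[0,1]$, and is at least $0.94$ on $[0.429,1]$. There are three cases.

1. Let $J\le0$. From $q\ge\frac12$ we get $|J|/S\le(1-\eta)/(2+2\eta)$, and so $\theta_2\le0.576\,(1-\eta)^3/(1+\eta)$. For $\eta\ge0.4$ this is below $0.09$. For $\eta\le0.4$ its sum with $2.07\eta$ is convex and is below $0.92$ at both ends.

2. Let $J>0$ and $2\eta q\le1$. Then $J/S\le2\eta\bar q-\frac12\le\eta-0.429$, since $\eta(7-8\eta+2\eta^2)/25<0.071$. On $[0.429,1]$ we have $(\eta-0.429)^2p<0.0501$. Thus $\theta_2\le\frac13\kappa^2\cdot0.0501/0.94<0.099$.

3. Let $2\eta q>1$. By (6), $\eta>0.95$, so $p<0.0975$, $M_0>2.33$ and $0<J\le0.54S+0.04$. Using $\sqrt{Xp}\le S/2$ we get $\sqrt{Xp}\,J/(SM)\le0.54\sqrt{p/4M_0}+0.02/M_0<0.064$. Thus $\theta_2<0.08$.

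In each case $\theta_1+\theta_2\le0.99$. This completes the proof of (13) and (8).

We return to the Dirac equation, with $0<\zeta<\sqrt3/2$ and $m\le m_c=D_{cr}/4\zeta$. The small components cannot simply be eliminated, because $m+\varepsilon-V$ changes sign near the repulsive center. We therefore use (8) twice, once for each pair of components.

Let $\omega_L$ be $\omega$ truncated at the levels $\pm L$. Let $H_L$ be the Hamiltonian with potential $V_L=-2\zeta\omega_L$, and put $h=\min(|\omega|,(1+|\mathbf x|)^{-4})$. For $|\varepsilon|<m$ and real $s$, write

$$\mathcal H=H_L+sh-\varepsilon=\begin{pmatrix}A_+&P\\P&-A_-\end{pmatrix},\qquad\tilde A_\pm=2m_c(1+\kappa\omega_L^\mp).$$

Since $\kappa D_{cr}>3>4\zeta^2$, we have $2m_c\kappa>2\zeta$. Hence $A_\pm\le\tilde A_\pm$ for $L\ge1$ and small $|s|$.

The truncation changes (8) only slightly. Take a smooth partition $j_1^2+j_2^2=1$, with $j_1=1$ near the repulsive center and $j_1$ compactly supported in $z<0$. The localization formula and (8) give

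$$\|\nabla(j_1\varphi)\|^2\le\mathcal E(j_1\varphi)\le\mathcal E(\varphi)+\int\big(|\nabla j_1|^2+|\nabla j_2|^2\big)|\varphi|^2\le C\mathcal E(\varphi).$$

Since $(\omega^--L)_+\le1/(16Lr_1^2)$, Hardy's inequality gives $\int(\omega^--L)_+|\varphi|^2\le CL^{-1}\mathcal E(\varphi)$ for large $L$. Moreover $h\le C/(\xi^2S)$. So there is $s_0>0$, independent of $\varepsilon$ and of large $L$, such that for $|s|\le s_0$

$$\int\Big(\frac{|P\varphi|^2}{\tilde A_\mp}+A_\pm|\varphi|^2\Big)>0\qquad(\varphi\ne0).\tag{14}$$

The lower signs follow from the upper ones by the reflection $\mathbf x\to-\mathbf x$.

Let $\tilde{\mathcal H}$ be $\mathcal H$ with $A_\pm$ replaced by $\tilde A_\pm$. It is self-adjoint on $H^1$. It is invertible, because $\operatorname{Re}\langle\beta\psi,\tilde{\mathcal H}\psi\rangle\ge2m_c\|\psi\|^2$. Splitting $\tilde{\mathcal H}\psi$ into its upper and lower components, we can write any $\psi\in H^1$ as $\psi_1+\psi_2$ with

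$$\psi_1=(\varphi,\ \tilde A_-^{-1}P\varphi),\qquad\psi_2=(-\tilde A_+^{-1}P\chi,\ \chi).$$

By (14) and $A_\pm\le\tilde A_\pm$, we have $\langle\psi_1,\mathcal H\psi_1\rangle>0$ unless $\psi_1=0$, and $\langle\psi_2,\mathcal H\psi_2\rangle<0$ unless $\psi_2=0$. If $\mathcal H\psi=0$, these two numbers are equal, as one sees by pairing with $\psi_1-\psi_2$. Hence $\psi=0$.

Thus $H_L+sh$ has no eigenvalue in the gap for $|s|\le s_0$. The compact self-adjoint operator $h^{1/2}(H_L-\varepsilon)^{-1}h^{1/2}$ then has norm at most $1/s_0$. The identity

$$2\varepsilon(H_L^2-\varepsilon^2)^{-1}=(H_L-\varepsilon)^{-1}-(H_L+\varepsilon)^{-1}$$

gives $H_L^2-\varepsilon^2\ge s_0\varepsilon h$ for $0<\varepsilon<m$. Letting $\varepsilon\to m$ and $L\to\infty$, we obtain

$$\|H\psi\|^2-m^2\|\psi\|^2\ge s_0m\int h|\psi|^2\qquad(D\le D_{cr}).\tag{15}$$

So there are no bound states for $D\le D_{cr}$.

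To study $D>D_{cr}$ we use the form of the squared equation,

$$Q_D(\psi)=\|H\psi\|^2-m^2\|\psi\|^2=\int\big[|\nabla\psi|^2+2V\operatorname{Re}\big(\psi^\dagger(-i\vec\alpha\cdot\nabla)\psi\big)+V^2|\psi|^2-D\omega\,\psi^\dagger\beta\psi\big].\tag{16}$$

The last expression also makes sense for $\zeta=0$ at fixed $D$.

From here on we consider two cases together. One is that of point charges with $\zeta<\sqrt3/2$. The other is that of extended nuclei with any $\zeta$. In the second case $\omega$ is convolved with a fixed, spherically symmetric, compactly supported probability distribution that makes it bounded. The surface distribution used in [5] for $Z>137$ is an example.

Outside the ball $B_T=\{|\mathbf x|<e^T\}$, with $T$ large, put $t=\ln|\mathbf x|$ and $\psi=e^{-t/2}w(t)$, where $w(t)$ is a spinor on the unit sphere. Since $\omega=|\mathbf x|^{-2}\cos\vartheta+O(|\mathbf x|^{-4})$,

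$$Q_D=I_T+\int_T^\infty\big(\|w'\|^2+\langle w,\mathcal Aw\rangle\big)dt+E_T,\qquad\mathcal A=\mathbf L^2-D\beta\cos\vartheta+\tfrac14.\tag{17}$$

Here $I_T$ is the integral (16) over $B_T$ plus $\frac12\|w(T)\|^2$, and

$$|E_T|\le C\int_T^\infty e^{-t}\big(\|w'\|^2+\|\mathbf Lw\|^2+\|w\|^2\big)dt.$$

The lowest eigenvalue of $\mathcal A$ is $-\nu^2$, with multiplicity four. For $D>D_{cr}$, take $w$ to be an eigenvector times a bump in $t$ that is long enough and far enough out. Then $Q_D<0$, and there are infinitely many such functions with disjoint supports. Together with (15), this gives our first result.

> **For point charges with $0<Z\alpha<\sqrt3/2$, the Dirac operator (2) has no eigenvalue in the gap if $D\le D_{cr}$, and infinitely many if $D>D_{cr}$.**

We now find the terms as $D$ decreases to $D_{cr}$. On functions orthogonal to constants, split into orbital momenta $1$ and $\ge2$, the operator $\mathbf L^2\mp D\cos\vartheta$ is bounded below by the matrix

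$$\begin{pmatrix}2&-D\\-D&6-D\end{pmatrix}.$$

This matrix exceeds $1$ for $D\le1.7$, so the rest of the spectrum of $\mathcal A$ lies above $5/4$. Write $w=u+v$, where $u(t)\in\mathbb C^4$ is the part in the lowest eigenspace, in an orthonormal basis continuous in $D$. On the complement put $\Omega=\mathcal A^{1/2}>1$.

First let $D=D_{cr}$ and $Q=Q_{D_{cr}}$. Fix a large $T_0$, and let $\mathcal X$ be the completion of $C_c^\infty$ in the norm

$$\|\psi\|_*^2=\|\psi\|^2_{H^1(B_{T_0})}+\int_{T_0}^\infty\big(|u'|^2+\|v'\|^2+\|\Omega v\|^2\big)dt.$$

This space contains functions whose $u$ is eventually constant. We have $|u(t)|^2\le Ct\|\psi\|_*^2$ and $|E_T|\le CTe^{-T}\|\psi\|_*^2$. Hence $Q$ is represented by a bounded operator $\mathsf Q$ on $\mathcal X$.

Localize with a partition of unity at a large radius. In the outer part $Q\ge\frac12\|\cdot\|_*^2$. In the inner part we use $\|\nabla\psi\|\le C(\|(-i\vec\alpha\cdot\nabla+V)\psi\|+\|\psi\|)$, which holds because the domain is $H^1$. Thus $\mathsf Q$ is the sum of a positive invertible operator and a compact one. In particular its index $N_0$, the number of its negative directions, is finite. It is invertible in the following situations.

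- For point charges with $\zeta>0$, inequality (15) shows that $\mathsf Q$ is nonnegative and injective. So it is invertible and $N_0=0$.
- For $\zeta=0$ the same follows from (7), which gives $Q\ge\frac34\int|\psi|^2/(\xi^2S)$. Averaging this inequality over translations covers extended nuclei at $\zeta=0$.
- For extended nuclei, $\mathsf Q(\zeta)-\mathsf Q(0)$ is a polynomial in $\zeta$ with compact coefficients. By the analytic Fredholm theorem, $\mathsf Q$ is invertible outside a discrete set of $\zeta$. We exclude this set.

Let $U_T\psi=u(T)$, and define the Hermitian $4\times4$ Green matrix $\mathsf g(T)=U_T\mathsf Q^{-1}U_T^*$.

Suppose we drop $E_T$ from (17). The form then splits into two orthogonal parts. The first consists of the functions vanishing in $B_T$, and there the form is positive. The second consists of the functions continued from $B_T$ by $u=u(T)$ and $v=e^{-(t-T)\Omega}v(T)$. There the form equals

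$$\mathcal K=I_T+\langle v(T),\Omega v(T)\rangle,$$

which is a form on $H^1(B_T)$.

For this truncated form, the Green matrix at $T'\ge T$ is exactly the one at $T$ plus $T'-T$. Dropping $E_T$ changes $\mathsf Q$ by $O(Te^{-T})$, and $\|U_T\|^2=O(T)$. Hence

$$\mathsf g(T')-T'=\mathsf g(T)-T+O(T^2e^{-T})\qquad(T\le T'\le T+1).$$

The errors are summable, so the limit

$$\Lambda=\lim_{T\to\infty}\big(\mathsf g(T)-T\big)\tag{18}$$

exists. It depends continuously on $\zeta$, since the estimates are locally uniform. The same argument shows that, for large $T$, the form $\mathcal K$ is nondegenerate with index $N_0$, and that its Green matrix is $T+\Lambda+O(T^2e^{-T})$.

Now let $D>D_{cr}$ and $\lambda>0$. The number of levels with $\varepsilon^2<m^2-\lambda^2$ equals the index of $Q_D+\lambda^2\|\psi\|^2$. We bound this form from both sides. The error $E_T$ is absorbed by means of

$$\int_T^\infty e^{-t}|u|^2dt\le2e^{-T}|u(T)|^2+4\int_T^\infty e^{-t}|u'|^2dt.$$

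For the lower bound we discard $\lambda^2$ except in the $u$ channel, and minimize over $v$. For the upper bound we choose $v=e^{-(t-T)\Omega}v(T)$, which gives a square-integrable $\psi$ because $\Omega>1$. The two bounds are

$$\mathcal K^\pm+\int_T^\infty\big[(1\pm Ce^{-t})|u'|^2+(\lambda^2e^{2t}-\nu^2)|u|^2\big]dt.\tag{19}$$

Here $\mathcal K^\pm$ is $\mathcal K$, taken at the moment $D$, plus the term $\pm Ce^{-T}\big(|u(T)|^2+\langle v(T),\Omega v(T)\rangle\big)$. The upper form contains in addition a term that is $O(\lambda^2)$ on $H^1(B_T)$ at fixed $T$.

At $D=D_{cr}$ and $\lambda=0$, the added term is a perturbation of size $O(Te^{-T})$ on $\mathcal X$. At fixed $T$, the forms $\mathcal K^\pm$ are norm continuous in $(D,\lambda)$. Given $\theta>0$, we first choose $T$ large, and then take $\lambda\le\lambda_0$ and $D-D_{cr}$ small. The forms $\mathcal K^\pm$ then have index $N_0$, and their Green matrices $\mathsf g^\pm$ are positive and within $\theta$ of $T+\Lambda$.

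Each $\mathcal K^\pm$ is therefore an orthogonal sum of a form of index $N_0$ on $\{u(T)=0\}$ and the form $\langle u(T),(\mathsf g^\pm)^{-1}u(T)\rangle$. So the index of (19) is $N_0$ plus the index of a one-dimensional form.

In that form, substitute $d\tau=dt/(1\pm Ce^{-t})$ with $\tau(T)=T$. The factor that appears in front of $-\nu^2$ can be dropped, since doing so raises the upper bound and lowers the lower one. The factor in front of $\lambda^2e^{2\tau}$ is $1+O(e^{-T})$, and it only shifts $\ln\lambda$ by $O(e^{-T})$. Diagonalizing $\Lambda$, with eigenvalues $\Lambda_i$, we are left with the scalar forms

$$b|u(T)|^2+\int_T^\infty\big[|u_\tau|^2+(\lambda^2e^{2\tau}-\nu^2)|u|^2\big]d\tau,\qquad b^{-1}=T+\Lambda_i\mp\theta>0.$$

The index of such a form changes at those $\lambda$ for which $u=K_{i\nu}(\lambda e^\tau)$ satisfies $u_\tau(T)=bu(T)$. All of them have $\lambda e^T<\nu$. For $x\le\nu\ll1$, the series for $I_{i\nu}$ shows that $K_{i\nu}(x)$ is proportional to $A(x)\sin\Theta(x)$, where

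$$\Theta=\nu\big[\ln\tfrac x2+\gamma_E+O(\nu^2)\big]<0,\qquad x\Theta'=\nu+O(\nu^3),\qquad xA'/A=O(\nu^2),$$

and $\gamma_E$ is Euler's constant. The boundary condition becomes $\nu\cot\Theta=b+O(\nu^2)$. The logarithmic derivative of $u$ is monotone in $\lambda$ between its poles, so there is exactly one root $\Theta=-\pi n+\nu/b+O(\nu^3)$ for each $n\ge1$.

Since $\theta$ is arbitrary, all levels except $N_0$ of them, which stay away from the continuum, satisfy

$$\ln\lambda_{n,i}=-\frac{\pi n}\nu+\ln2-\gamma_E+\Lambda_i+o(1),\qquad i=1,\dots,4,\tag{20}$$

uniformly in $n$. For small $\nu$, the four levels with $n=1$ are separated from all the others. Their multiplicities are divisible by four, so they coincide. Hence $\Lambda$ is a real multiple of the unit matrix for $\zeta>0$, and by continuity also for $\zeta=0$. Restoring the units $m=1$, we arrive at our second result.

> **Let $Z$ be fixed and let $D$ decrease to $D_{cr}$. For point charges with $0<Z\alpha<\sqrt3/2$, the spectrum in the gap consists exactly of the doubly degenerate terms**
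>
> $$\varepsilon_{n,\pm}=\pm1\mp\frac8{R^2}\exp\Big[-\frac{2\pi n}\nu+2\Lambda-2\gamma_E+o(1)\Big],\qquad n=1,2,\ldots\tag{21}$$
>
> **The error is uniform in $n$, and $\Lambda$ is the finite number (18). For extended nuclei of fixed size relative to $R$, formula (21) holds for every $Z\alpha>0$ outside a discrete set. It then gives all terms except finitely many, which stay away from $\pm1$.**

In (21), $\nu$ is the exact angular index. First-order perturbation theory gives

$$\nu^2=2\pi(D-D_{cr})\int_{-1}^1\eta Y^2d\eta+O\big((D-D_{cr})^2\big).$$

It remains to find the nonrelativistic limit of $\Lambda$ for point charges, and the correction to it. We return to the units $R=2$ and put $D=D_{cr}$. The regular solution of $\nabla^2\Phi+D_{cr}\omega\Phi=0$ is

$$\Phi=\frac\pi{\sqrt2}\,P_{-1/2}(\xi)\,Y(\eta)\sim\xi^{-1/2}\ln(8\xi)\,Y(\eta),$$

where $P_{-1/2}$ is the Legendre function. For a constant unit spinor $e$, let $\Psi=(\Phi e,\ P\Phi e/2m)$. This function is locally in $H^1$, and its lowest-channel part is $u(t)=(t+\ln8)e+O(te^{-t})$. Direct substitution gives

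$$(H^2-m^2)\Psi=\mathcal F\equiv\frac1{2m}\big(PVP\Phi e,\ V^2P\Phi e\big),\qquad\frac V{2m}=-\frac{4\zeta^2}{D_{cr}}\,\omega.$$

By Hardy's inequality, $\mathcal F$ is a functional on $\mathcal X$ of norm $O(\zeta^2)$. Let $\Psi_T\in\mathcal X$ be obtained from $\Psi$ by keeping $u$ constant after $T$. Then (17) gives $\mathsf Q\Psi_T=U_T^*e+\mathcal F$, up to an error exponentially small in $T$. Consequently

$$\langle e,\mathsf g(T)e\rangle=T+\ln8-\operatorname{Re}\langle\mathcal F,\Psi\rangle+\langle\mathcal F,\mathsf Q^{-1}\mathcal F\rangle+o(1).$$

The operator $\mathsf Q^{-1}$ stays bounded as $\zeta\to0$, and $|P\Phi e|^2=|\nabla\Phi|^2$. Therefore

$$\Lambda=\ln8+c_1\zeta^2+O(\zeta^4),\qquad c_1=\frac4{D_{cr}}\int\omega\,|\nabla\Phi|^2\,d^3x.\tag{22}$$

The constant $c_1$ is positive. Since $\omega$ is odd in $\eta$, it suffices to show that $Y(\eta)>Y(-\eta)$ and $Y'(\eta)>Y'(-\eta)>0$ for $0<\eta<1$.

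The function $pY'$ vanishes at $\eta=\pm1$. Its derivative $(\frac14-D_{cr}\eta)Y$ changes sign once, from plus to minus. So $Y'>0$. Next, $p\,[Y'(\eta)-Y'(-\eta)]$ vanishes at $0$ and at $1$. Its derivative has the sign of

$$\frac14-D_{cr}\,\eta\,\frac{Y(\eta)-Y(-\eta)}{Y(\eta)+Y(-\eta)},$$

which is a decreasing function. So this difference is positive as well.

Thus, in the units $m=1$, the binding energies satisfy

$$\lim_{D\downarrow D_{cr}}R^2e^{2\pi n/\nu}\,(1-\varepsilon_{n,+})=512\,e^{-2\gamma_E}\big[1+2c_1(Z\alpha)^2+O\big((Z\alpha)^4\big)\big].\tag{23}$$

At $Z\alpha=0$ this is a nonrelativistic exponential law of the kind obtained in [3]. To first order, relativity deepens all the terms by the same factor. The factor $\exp[-4/(3-4\gamma)]$ in (1) tends to $e^4$ as $Z\to0$ and is singular at $Z\alpha=\sqrt7/4$. The true factor $e^{2\Lambda}/64$ tends to $1$ and is continuous for all $Z\alpha<\sqrt3/2$.

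Point charges with $\sqrt3/2\le Z\alpha\le1$ are not covered by our proof, and the exact threshold for them remains open. For extended nuclei we have proved the law (21), but we do not claim that the finitely many deeper levels are absent.

## Acknowledgements

The problem and the plan of joining inner and outer solutions come from [5]. Inequality (8) is modeled on the Hardy–Dirac inequalities of [12] and uses their method of expanding squares. The trial spinors $\psi_1,\psi_2$ are suggested by the min–max principle of [13]. Counting dipole levels through the squared Dirac operator follows [9], and the comparison with radial problems follows [6,7].
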